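\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Height estimates for Killing graphs via a Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the height estimate of Impera, de Lira, Pigola and Setti for Killing graphs of constant weighted mean curvature over unbounded domains. The graph satisfies a Poincar\'e inequality, and this replaces all the potential theory in the original argument. The same proof shows that the height need not be assumed bounded, and that quadratic volume growth of the domain can be relaxed to subexponential growth.
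\end{abstract}

\maketitle

\section*{Introduction and main results}

Let $P$ be a complete $n$-dimensional Riemannian manifold, let $\psi\in C^\infty(P)$, and let $M=P\times_{e^{-\psi}}\R$ carry the metric
\[
\langle\cdot,\cdot\rangle=\langle\cdot,\cdot\rangle_P+e^{-2\psi}\,\dd s\otimes\dd s .
\]
The field $Y=\partial_s$ is Killing, the slices are its orthogonal leaves, and $\psi=-\log|Y|$. This is the setting of \cite{ILPS}. Given a smooth, possibly unbounded domain $\Omega\subset P$ and $u\in C^\infty(\bar\Omega)$, the hypersurface
\[
\Sigma=\mathrm{Graph}_{\bar\Omega}(u)=\{(x,u(x)):x\in\bar\Omega\}
\]
is a \emph{Killing graph} in the sense of M.~Dajczer, P.A.~Hinojosa and J.H.~de Lira, \cite{DHL}. Its upward unit normal and its volume element are
\begin{equation}\label{graph}
\CN=\frac{e^{2\psi}Y-\nabla^Pu}{W},\qquad \dd\Sigma=We^{-\psi}\dd P,\qquad\text{where } W=\sqrt{e^{2\psi}+|\nabla^Pu|^2}.
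\end{equation}
We are interested in how high $\Sigma$ can rise when its boundary lies in $P\times\{0\}$.\medskip

For a graph of constant mean curvature $H\neq0$ over a bounded planar domain, the bound $1/|H|$ goes back to E.~Heinz, \cite{He}, and J.~Serrin, \cite{Se}. It was carried over to Riemannian products by D.~Hoffman, J.H.~de Lira and H.~Rosenberg, \cite{HLR}, and to unbounded planar domains by A.~Ros and H.~Rosenberg, \cite{RR}. Later D.~Impera, S.~Pigola and A.G.~Setti, \cite{IPS}, treated bounded graphs over manifolds with non-negative Ricci curvature and quadratic volume growth. Together with de Lira, \cite{ILPS}, they extended that result to Killing graphs by regarding $\psi$ as a weight. The relevant quantities are
\[
H_\psi=H+\frac1n\langle\nabla^M\psi,\CN\rangle,\qquad
\Ric^M_\psi=\Ric^M+\Hess^M\psi,\qquad
\vol_\psi(E)=\int_Ee^{-\psi}\dd P,
\]
where $nH$ is the trace of the shape operator $A=-\nabla^M\CN$. We write $B_R^P$ for the ball of radius $R$ about a fixed point $o\in P$.

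This note gives a simpler proof of the main theorem of \cite{ILPS}, in the following stronger form.

\begin{theoremA}\label{main}
Let $M=P\times_{e^{-\psi}}\R$ and $\Omega\subset P$ be as above, and suppose that:
\begin{enumerate}
\item[(a)] $\psi$ is bounded on $\Omega$;
\item[(b)] $\log\vol_\psi(B_R^P\cap\Omega)=o(R)$ as $R\to+\infty$;
\item[(c)] $\Ric^M_\psi\geq0$ on $\Omega\times\R$.
\end{enumerate}
If $\Sigma=\mathrm{Graph}_{\bar\Omega}(u)$ has $H_\psi\equiv\mathrm{const}<0$ with respect to $\CN$, and $\partial\Sigma\subset P\times\{0\}$, then
\[
0\leq ue^{-\psi}\leq\frac{C}{|H_\psi|},\qquad C=e^{2(\sup_\Omega\psi-\inf_\Omega\psi)}.
\]
\end{theoremA}

In \cite{ILPS} it is further assumed that $\vol_\psi(B_R^P\cap\Omega)=\mathcal O(R^2)$ and that $ue^{-\psi}$ is bounded. The second assumption is removed there for $n=2$ by means of a distance estimate of J.M.~Espinar. Theorem \ref{main} contains both statements.\medskip

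As in \cite{ILPS}, which adapts the method of \cite{Se,HLR}, the upper bound comes from a subharmonic combination $v$ of the height $u$ and the angle function $\langle Y,\CN\rangle$. This function is negative on $\partial\Sigma$, and the difficulty is to deduce that $v\leq0$ on the non-compact manifold $\Sigma$. The original proof estimates the volume of intrinsic balls, passes to a warped product with a circle, and invokes Grigor'yan's parabolicity criterion and the Ahlfors maximum principle of \cite{IPS}. The lower bound uses parabolicity again, for a second weight.

We need none of these tools. Our starting point is the pointwise inequality
\[
|H_\psi|\leq 2|A|+|\nabla\log\langle Y,\CN\rangle| .
\]
It holds although $\nabla^M\psi$ is not assumed bounded and $H$ may vanish, and it implies a Poincar\'e inequality on $\Sigma$. The positive part of $v$ must then vanish as soon as it is square integrable against slowly decaying exponentials. This integrability and the bound $u\geq0$ both follow from one flux identity. Altogether, the global part of the proof consists of three integrations by parts.

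The individual techniques are classical. The flux argument is of the kind used by I.~Salavessa, \cite{Sa}, and in the volume estimates of \cite{LW,IPS,ILPS}. Taking the logarithm of a positive Jacobi field is a device of D.~Fischer-Colbrie and R.~Schoen, \cite{FS}. Exponential weights are played against a spectral gap in the work of S.~Agmon, \cite{Ag}, and R.~Brooks, \cite{Br}; for stable hypersurfaces of constant mean curvature see \cite{dCZ,INS}. What we add is the inequality displayed above and the use of the resulting gap to bound the height.\medskip

It is left open in the Introduction of \cite{ILPS} whether constant mean curvature graphs over non-negatively curved manifolds lie in a slab in every dimension. In the setting of the height estimate, Theorem \ref{main} shows that they do.

\begin{corollaryA}\label{product}
Let $P$ be complete with $\Ric^P\geq0$. A graph in $P\times\R$ over a smooth domain of $P$, with constant mean curvature $H<0$ for the upward normal and with boundary in $P\times\{0\}$, is contained in $P\times[0,1/|H|]$.
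\end{corollaryA}

\noindent Section \ref{sec-local} collects the pointwise computations.\smallskip

\noindent Section \ref{sec-global} derives the flux estimate and the Poincar\'e inequality, and then proves Theorem \ref{main} and Corollary \ref{product}.

\section{Some pointwise formulas on Killing graphs}\label{sec-local}

From now on the hypotheses of Theorem \ref{main} are in force. The symbols $\nabla$, $\div$ and $\Delta$ refer to $\Sigma$. We use the weighted operators
\[
\div_\psi X=\div X-X(\psi),\qquad \Delta_\psi f=\div_\psi\nabla f,
\]
for which the divergence theorem holds with respect to $\dd\mu=e^{-\psi}\dd\Sigma$. Set
\[
h=-H_\psi>0,\qquad K=e^{\sup_\Omega\psi},\qquad \Theta=\langle Y,\CN\rangle=\frac1W,\qquad T=Y-\Theta\CN .
\]
Thus $T$ is tangent to $\Sigma$ and $|T|^2+\Theta^2=e^{-2\psi}$. Since $u=s|_\Sigma$ and $\nabla^Ms=e^{2\psi}Y$, we have $\nabla u=e^{2\psi}T$. Therefore
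\begin{equation}\label{basic}
0<\Theta\leq e^{-\psi},\qquad |\nabla u|\leq K,\qquad T(u)=1-e^{2\psi}\Theta^2\geq0 .
\end{equation}

\begin{proposition}\label{prop}
In the interior of $\Sigma$,
\begin{align}
\div_\psi T&=-nh\Theta, \label{divT}\\
h\,\Delta_\psi u&\geq-e^{2\psi}|A|^2\Theta, \label{Lu}\\
\Delta_\psi\Theta&\leq-|A|^2\Theta, \label{LTheta}\\
h&\leq2|A|+|\nabla\log\Theta|. \label{key}
\end{align}
\end{proposition}

\begin{proof}
Let $\sigma=\langle\nabla^M\psi,\CN\rangle$, so that $nH+\sigma=-nh$. As $Y$ is Killing, $\div T=nH\Theta$. As $Y(\psi)=0$, we have $T(\psi)=-\sigma\Theta$. This gives \eqref{divT}, and also
\[
\Delta_\psi u=\div_\psi(e^{2\psi}T)=e^{2\psi}(nH-\sigma)\Theta .
\]
Now \eqref{Lu} follows from $h(nH-\sigma)=\sigma^2/n-nH^2\geq-|A|^2$.

For \eqref{LTheta}, recall the classical variation formulas \cite[Theorem 3.2]{HP}: if a hypersurface moves with velocity $f\CN$, then
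\[
\dot\CN=-\nabla f,\qquad n\dot H=\Delta f+\big(|A|^2+\Ric^M(\CN,\CN)\big)f .
\]
The first gives $\dot\sigma=f\,\Hess^M\psi(\CN,\CN)-\langle\nabla\psi,\nabla f\rangle$, and so, as in \cite[Section 3]{CR},
\[
n\dot H_\psi=\Delta_\psi f+\big(|A|^2+\Ric^M_\psi(\CN,\CN)\big)f .
\]
The graphs of $u+t$, locally parametrized along their orthogonal trajectories, move with velocity $\Theta\CN$. They all have $H_\psi=-h$, because the flow of $Y$ preserves the metric and $\psi$. Hence the right-hand side vanishes for $f=\Theta$, and (c) yields \eqref{LTheta}.

Finally, the Killing equation gives $\langle\nabla^M_\CN Y,\CN\rangle=0$ and $\nabla^M_YY=-\frac12\nabla^M|Y|^2=e^{-2\psi}\nabla^M\psi$. Consequently
\[
T(\Theta)=\langle\nabla^M_TY,\CN\rangle+\langle Y,\nabla^M_T\CN\rangle=e^{-2\psi}\sigma-\langle AT,T\rangle .
\]
Both $|T|$ and $\Theta$ are at most $e^{-\psi}$, so $|\sigma|\leq|A|+|\nabla\log\Theta|$. Since $h\leq|H|+|\sigma|$ and $|H|\leq|A|$, we obtain \eqref{key}.
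\end{proof}

\section{The height bounds}\label{sec-global}

We now integrate the formulas of Proposition \ref{prop}. Unless otherwise indicated, integrals are over $\Sigma$ with respect to $\mu$. We write $f_\pm=\max\{\pm f,0\}$.

\subsection{A weighted flux estimate}

Regard $r=\mathrm{dist}_P(\cdot,o)$ as a function on $\Sigma$. Its sublevel sets are compact, because $P$ is complete. Almost everywhere we have $|\nabla r|\leq1$, and also $|T(r)|\leq\Theta$, since $T$ and $-\Theta\CN$ have the same projection to $P$. Moreover, by \eqref{graph}, (a) and (b),
\begin{equation}\label{base}
\int e^{-\eps r}\Theta=\int_\Omega e^{-\eps r}e^{-2\psi}\,\dd P<+\infty\qquad\text{for every }\eps>0 .
\end{equation}

\begin{lemma}\label{flux}
We have $u\geq0$, and $\displaystyle\int\frac{e^{-\eps r}}{1+u^2}<+\infty$ for every $\eps>0$.
\end{lemma}

\begin{proof}
Let $g\in C^1(\R)$ be bounded and non-decreasing with $g(0)=0$, and let $\zeta=(e^{-\eps r}-t)_+$ with $t>0$. The Lipschitz field $\zeta g(u)T$ has compact support and vanishes on $\partial\Sigma$. By the divergence theorem and \eqref{divT},
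\[
\int\zeta\,g'(u)\,T(u)=\int g(u)\big(nh\,\zeta\Theta-T(\zeta)\big).
\]
Use $|T(\zeta)|\leq\eps e^{-\eps r}\Theta$ and let $t\downarrow0$. By monotone convergence on the left, and by \eqref{base} and dominated convergence on the right,
\[
0\leq\int e^{-\eps r}g'(u)\,T(u)\leq\int e^{-\eps r}\big(nh\,g(u)+\eps|g(u)|\big)\Theta<+\infty .
\]
For $g(\tau)=-\arctan(\tau_-^2)$ and $\eps<nh$, the last integrand is negative where $u<0$ and zero elsewhere. Hence $u\geq0$. For $g=\arctan$ and any $\eps>0$, we get $\int e^{-\eps r}T(u)/(1+u^2)<+\infty$. The second assertion follows from this and \eqref{base}, because $1\leq T(u)+K\Theta$ by \eqref{basic}.
\end{proof}

\subsection{A weighted Poincar\'e inequality}

The next lemma takes the place of parabolicity.

\begin{lemma}\label{poincare}
Every Lipschitz function $\phi$ with compact support in the interior of $\Sigma$ satisfies
\[
h^2\int\phi^2\leq12\int|\nabla\phi|^2 .
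\]
\end{lemma}

\begin{proof}
Let $V=-\nabla\log\Theta$. By \eqref{LTheta}, $\div_\psi V\geq|A|^2+|V|^2$. Multiplying by $\phi^2$ and integrating by parts,
\[
\int\big(|A|^2+|V|^2\big)\phi^2\leq-2\int\phi\,\langle V,\nabla\phi\rangle\leq\frac12\int|V|^2\phi^2+2\int|\nabla\phi|^2 .
\]
To conclude, note that $h^2\leq(2|A|+|V|)^2\leq6\big(|A|^2+\frac12|V|^2\big)$ by \eqref{key}.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{product}}

It remains to combine the two lemmas.

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound is part of Lemma \ref{flux}. For the upper bound, let
\[
v=K^{-2}hu-\Theta .
\]
Then $v<0$ on $\partial\Sigma$, while \eqref{Lu} and \eqref{LTheta} give $\Delta_\psi v\geq(1-K^{-2}e^{2\psi})|A|^2\Theta\geq0$.

Fix $\eps=h/(4+4K)$ and put $w=e^{-\eps(r+u)}$, so that $|\nabla w|\leq hw/4$ by \eqref{basic}. Since $v_+\leq K^{-2}hu$, and $u^2(1+u^2)e^{-2\eps u}$ is bounded for $u\geq0$, Lemma \ref{flux} shows that
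\[
I=\int w^2v_+^2<+\infty .
\]
For $t>0$ let $\eta=(w-t)_+$. The function $\eta v_+$ is Lipschitz, with compact support in the interior of $\Sigma$. Almost everywhere it satisfies
\[
|\nabla(\eta v_+)|^2=v_+^2|\nabla\eta|^2+\langle\nabla(\eta^2v_+),\nabla v\rangle .
\]
Lemma \ref{poincare} and an integration by parts therefore give
\[
\frac{h^2}{12}\int\eta^2v_+^2\leq\int v_+^2|\nabla\eta|^2-\int\eta^2v_+\,\Delta_\psi v\leq\frac{h^2}{16}\,I .
\]
Letting $t\downarrow0$ we find $I/12\leq I/16$, so $I=0$ and $v\leq0$. Thus $hu\leq K^2\Theta\leq K^2e^{-\psi}$, and
\[
ue^{-\psi}\leq\frac{K^2e^{-2\psi}}{h}\leq\frac{e^{2(\sup_\Omega\psi-\inf_\Omega\psi)}}{|H_\psi|}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{product}]
Take $\psi\equiv0$ in Theorem \ref{main}. Conditions (a) and (c) are clear. Condition (b) holds because $\Ric^P\geq0$ implies $\vol(B^P_R)=\mathcal O(R^n)$, by Bishop's comparison theorem.
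\end{proof}

\end{document}
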